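# Finite-size effects and dynamic length scales of coupled elementary units: exact low-temperature laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** A glass former can be modelled as a lattice of elementary units, each of which hops in its own energy landscape and can reset the rates of its neighbours. The effects of this coupling have so far been obtained from first-order perturbation theory and from simulations. Here we derive them exactly in the low-temperature limit, for Gaussian landscapes in three or more dimensions and without expanding in the coupling. We obtain closed forms for the space-time correlation of the mobility, the four-point susceptibility $\chi_4$, and the leading finite-size correction to the relaxation function $S$. For $N$ units this correction equals $\chi_4/(2NS)$. Finite-size effects end when $N$ exceeds the square of the dynamic length, which is far below the correlation volume.

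---

On cooling, the relaxation of a supercooled liquid becomes correlated in space, and its time scale begins to depend on the size of the sample [1–3]. A theory of these effects has to say which units relax and how they influence each other. Kinetically constrained models (KCMs) use two-state spins and put all the structure into the coupling. Rehwald, Rubner and Heuer [1] inferred another decomposition from simulations of a Lennard-Jones mixture. Each unit carries a broad distribution of escape rates, and a transition resets the rate of a neighbour with probability $q$. They calculated the size dependence of the relaxation time to first order in $q$, and showed for two units that dynamic correlations appear.

Rehwald and Heuer [4] later simulated this *coupled landscape model* and found that the dependence on $q$ appears to be non-analytic. Related trap models have been treated in mean-field approximations [5,6]. For KCMs one knows $\chi_4$ of independent diffusing defects [7], as well as scaling forms [8] and rigorous bounds [9] for the Fredrickson–Andersen model. To our knowledge, the dynamic length, $\chi_4$ and the approach to the bulk limit have not been derived for the coupled landscape model.

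Here we determine all three at low temperature, with their prefactors. The key step is to bound the Laplace transforms from above and from below by two variational arguments whose results agree. Complete proofs are given in the Supporting Material.

We place $N=L^d$ units on a periodic cubic lattice with $d\ge3$. Unit $x$ makes a transition at rate $\Gamma_x$. It then draws a new rate from $\varphi(\Gamma)=\Gamma p(\Gamma)/r$, where $p$ is the equilibrium distribution and $r=\langle\Gamma\rangle$. At the same moment each neighbour independently, with probability $q$, draws a new rate from $p$. The product of the distributions $p$ is stationary, so the diffusion constant $D\propto r$ depends neither on $N$ nor on $q$.

For a Gaussian density of states of width $\sigma$ and activated rates, $\ln\Gamma$ is Gaussian under $p$ with variance $\lambda=\beta^2\sigma^2$. We choose the time unit so that its mean is $-\lambda$, which gives $r=e^{-\lambda/2}$. We let $\lambda\to\infty$ and allow any $q\in[e^{-\lambda/10},1]$, in particular any fixed $q>0$. The symbol $\simeq$ means that the ratio tends to one.

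Let $J_x(t)$ be the number of transitions of unit $x$ up to time $t$ in equilibrium. With $\Phi_x=(1-\theta)^{J_x(t)}$ and $0<\theta\le1$, we define

$$
S_N(t)=\langle\Phi_0\rangle,\qquad \chi_4(t)=\sum_x\mathrm{Cov}(\Phi_0,\Phi_x).\tag{1}
$$

For $\theta=1$, $S_N$ is the persistence function. If $1-\theta$ is the characteristic function of a single jump at wave number $Q$, then $S_N$ is the incoherent scattering function, and $\theta r\approx DQ^2$ at small $Q$. Spatial information is contained in the mobility correlation

$$
C(k,t)=r^{-2}\sum_xe^{-ikx}\,\mathrm{Cov}\big(\Gamma_0(0),\Gamma_x(t)\big),\tag{2}
$$

whose Laplace transform is denoted $\hat C(k,s)$. It is the lattice version of the displacement–displacement correlation [10], since

$$
\sum_xe^{-ikx}\,\mathrm{Cov}(J_0,J_x)=rt+2r^2\int_0^t(t-u)\,C(k,u)\,du .
$$

The results involve only averages over one or two independent rates:

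$$
m(z)=\Big\langle\frac{z\Gamma}{z+\Gamma}\Big\rangle,\qquad
K=\Big\langle\frac{\Gamma\Gamma'}{\Gamma+\Gamma'}\Big\rangle\simeq\frac12\sqrt{\frac\pi\lambda}\,e^{-3\lambda/4},\qquad
N_*=\frac{K}{m(K)}\simeq\frac12\Big(\frac{4\lambda}{\pi}\Big)^{3/8}e^{\lambda/32}.\tag{3}
$$

For $z$ of order $K$ one has $m(z)\simeq(K/N_*)(z/K)^{3/4}$.

Let $\epsilon(k)=2\sum_i(1-\cos k_i)$, and let $G$ be the lattice Green function on $\mathbb Z^d$, with Fourier transform $1/\epsilon(k)$. Its values at the origin and at a neighbour are $G_0$ and $G_1=G_0-1/(2d)$. For $d=3$ they are $0.2527$ and $0.0861$. We set

$$
\tau_\alpha=\frac{G_0}{K},\qquad \tau=\tau_\alpha+\frac1{\theta r},\qquad \nu=\frac{K}{G_1}.\tag{4}
$$

The parameter $\theta$ may depend on $\lambda$, provided that $\theta r/K$ has a limit in $(0,\infty]$.

**Result 1 (large systems).** *Let $N/N_*\to\infty$. Then, uniformly in $k$ and for $s/K$ in compact subsets of $(0,\infty)$,*

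$$
\hat C(k,s)\simeq\frac1{K\epsilon(k)+m(s+\nu)}.\tag{5}
$$

*Moreover $\sup_t|S_N(t)-e^{-t/\tau}|\to0$. The last statement fails if $N/N_*$ stays bounded.*

For $Kt$ and $N_*\epsilon(k)$ of order one, Eq. (5) inverts to

$$
C(k,t)\simeq N_*(Kt)^{-1/4}e^{-\nu t}\,E_{\frac34,\frac34}\big(-N_*\epsilon(k)(Kt)^{3/4}\big),\tag{6}
$$

where $E$ is the Mittag-Leffler function. Mobility thus spreads over a distance proportional to $t^{3/8}$ and is forgotten at rate $\nu$. The dynamic length at frequency $s$ is

$$
\xi^2=\frac{K}{m(s+\nu)}\simeq N_*\Big(\frac K{s+\nu}\Big)^{3/4},\qquad\text{so that}\quad \xi=\tau_\alpha^{1/48+o(1)} .\tag{7}
$$

The form of $\tau$ in Eq. (4) is the one fitted in Ref. [1]. It had been derived for independent waiting times [11], an assumption that is not needed here.

How is the bulk limit approached? The answer involves the function

$$
V(t)=\frac{2N_*}{\Gamma_{\rm E}(3/4)}\int_0^t(t-u)\,(Ku)^{-1/4}e^{-\nu u}\,du,\tag{8}
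$$

where $\Gamma_{\rm E}$ is Euler's gamma function.

**Result 2 (finite systems).** *Let $\lambda\to\infty$ with $N/N_*\to n$, and then let $n\to\infty$. For $Kt$ in compact subsets of $(0,\infty)$,*

$$
S_N(t)=e^{-t/\tau}\Big[1+\frac{V(t)}{2N\tau^2}\Big]+o(1/n),\qquad
\chi_4(t)=\frac{V(t)}{\tau^2}\,e^{-2t/\tau}+o(N_*).\tag{9}
$$

Eliminating $V$ and writing $S_\infty=e^{-t/\tau}$ gives a relation without parameters,

$$
S_N(t)-S_\infty(t)=\frac{\chi_4(t)}{2N\,S_\infty(t)}+o(1/n).\tag{10}
$$

The finite-size effect is therefore a direct measurement of dynamic heterogeneity. For the time at which the persistence function reaches $1/e$, Eq. (9) gives

$$
\frac{\tau_{1/e}(N)}{\tau_\alpha}=1+A_d\frac{N_*}{N}+o(1/n),\qquad
A_d=\frac{G_0^{-1/4}}{\Gamma_{\rm E}(3/4)}\int_0^1(1-u)\,u^{-1/4}e^{-uG_0/G_1}du,\tag{11}
$$

with $A_3\approx0.47$. The expansion of Ref. [1] is linear in $q$ and in $N$, and applies to a few weakly coupled units. Eq. (11) contains all orders in $q$ and describes how the decrease of the relaxation time ends. The crossover size $N_*$ is of order $\xi^2$, which is much smaller than $\xi^d$.

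The formulas have a simple interpretation. Mobility is carried by rare fast units. A carrier moves when two adjacent units have comparable rates and the neighbour makes its transition first, which happens with flux $K$ per bond. Between moves the carrier falls into deep traps, which produces $m(s)\propto s^{3/4}$. A trapped carrier is erased when another carrier reaches one of its neighbours, which happens at rate $\nu$.

This picture resembles that of the KCMs, with three differences. (1) The carriers are not part of the definition of the model. The dynamics selects them as the units with $\Gamma\gtrsim K$, whose density is of order $1/N_*$. (2) Independent diffusing defects in three dimensions give $\chi_4\propto t^2$ before the peak [7]. Here trapping changes the law to $t^{7/4}$, and the peak height is $\tau_\alpha^{1/24+o(1)}$. (3) The coupling strength drops out. Ref. [1] observed this for two units with two states each, and Eqs. (5) and (9) establish it for the lattice.

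The results are asymptotic. Since $N_*$ grows slowly with $\lambda$, we do not claim numerical accuracy at simulated temperatures. Eq. (9) is proved in the stated order of limits, whereas Eq. (5) holds for arbitrarily large $N$. We do not treat $d\le2$, the time integral of $S_N$, or a coupling that decays as fast as the choice $q\propto r^{1/2}$ examined in Ref. [4].

In summary, the low-temperature coupled landscape model has an explicit dynamic length and four-point susceptibility. Both follow from the rate distribution of a single unit, and the susceptibility fixes the leading finite-size effect of structural relaxation.

---

# Supporting Material

Unless stated otherwise, $N/N_*\to n\in(0,\infty]$, the ratio $s/K$ stays in a compact subset of $(0,\infty)$, and $o(\cdot)$ refers to $\lambda\to\infty$. We write $c_*=1/N_*$ and use $x\sim y$ for neighbours. The sum of $|U(x)-U(y)|^2$ over all bonds is written $\sum|\nabla U|^2$.

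### *Separation of scales*

Let $c(z)=m(z)/z=\langle\Gamma/(\Gamma+z)\rangle$. The function $c$ decreases and $m$ increases. Substitute $\Gamma=ze^y$ and use $\int e^{uy}(1+e^y)^{-1}dy=\pi/\sin\pi u$. Dominated convergence gives, locally uniformly in $u\in(0,1)$,

$$
c(e^{-u\lambda})\simeq\frac{\pi}{\sin\pi u}\,\frac{e^{-\lambda(1-u)^2/2}}{\sqrt{2\pi\lambda}}.\tag{S1}
$$

For $K$, write $\Gamma\Gamma'/(\Gamma+\Gamma')=\sqrt{\Gamma\Gamma'}/[2\cosh(y/2)]$ with $y=\ln(\Gamma/\Gamma')$. We have $\langle\Gamma^a\rangle=e^{\lambda(a^2/2-a)}$. After reweighting by $\sqrt\Gamma$, $\ln\Gamma$ is Gaussian with mean $-\lambda/2$ and variance $\lambda$. Hence $K\simeq e^{-3\lambda/4}\pi/\sqrt{4\pi\lambda}$. Together with Eq. (S1), this proves Eq. (3) and the scaling of $m$.

The same reweighting shows that $K$ changes by a factor $1-o(1)$ if both rates are restricted to

$$
I=[z_-,z_+]=[e^{-0.55\lambda},e^{-0.45\lambda}].
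$$

Put $z_1=e^{-0.73\lambda}$. Eq. (S1) and $q\ge e^{-\lambda/10}$ imply

$$
m(z_1)=o(K),\quad c(z_1)=o(c_*),\quad c(z_-)=o(1),\quad m(z_+)=o(qr),\quad K=o(qr).\tag{S2}
$$

Since $p(\Gamma>z_1)\le2c(z_1)$, restricting the average in $m(z)$ to $\Gamma<z_1$ changes it by a factor $1-o(1)$ when $z$ is of order $K$. The inequality $x/(1+x)\le x^{1/3}$ gives

$$
K_2:=\langle\Gamma c(\Gamma)^2\rangle\le\langle\Gamma^{1/3}\rangle^3=e^{-5\lambda/6}=o(Kc_*).\tag{S3}
$$

We also need the Green function $\mathcal G_\mu=(\mu-K\Delta)^{-1}$ of the periodic lattice. As $L\to\infty$ and $\mu/K\to0$,

$$
\mathcal G_\mu(x)=\frac1{N\mu}+\frac{G(x)+o(1)}K\tag{S4}
$$

uniformly in $x$, where $x$ is the shortest representative. Indeed, the mode $k=0$ gives the first term, and the modes $0<|k|<\delta$ contribute $O(\delta^{d-2})/K$. After a smooth cutoff, the rest is a Riemann sum of a smooth function, which converges uniformly in $x$.

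### *Variational formulation*

Let $p_x$ and $\varphi_x$ denote averaging over $\Gamma_x$ with $p$ and $\varphi$. A transition of $x$ acts as

$$
P_x=\varphi_x\prod_{y\sim x}(1-q+qp_y).
$$

Let $\langle\cdot,\cdot\rangle_x$ be the scalar product in which $\Gamma_x$ has distribution $\varphi$ and all other rates have distribution $p$. In this product $P_x$ is symmetric and $0\le P_x\le1$.

Choose a set $\mathcal T$ of $j\in\{0,1,2\}$ tagged sites. For $j=2$ we assume that their distance diverges. Then

$$
S^{(j)}(t):=\Big\langle\prod_{o\in\mathcal T}\Phi_o\Big\rangle=\langle1,e^{-tH}1\rangle,\qquad
H=\sum_x\Gamma_x(1-P_x)+\theta\sum_{o\in\mathcal T}\Gamma_oP_o .
$$

The operator $H$ differs from multiplication by $\sum_x\Gamma_x$ by a bounded symmetric operator. It is self-adjoint and nonnegative, and bounded functions lie in its form domain. With $\mathcal F(f)=s\langle|f|^2\rangle+\langle f,Hf\rangle$,

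$$
\hat S^{(j)}(s)=\sup_f\frac{|\langle f\rangle|^2}{\mathcal F(f)},\qquad
\hat C(k,s)=\sup_f\frac{|\hat U(k)|^2}{\mathcal F(f)}\quad(j=0).\tag{S5}
$$

Here $U(x)=\langle(\Gamma_x/r-1)f\rangle$ and $\hat U(k)=N^{-1/2}\sum_xe^{-ikx}U(x)$.

Put $\kappa=j/\tau$ and

$$
\frac1{\nu_N}=\frac1{\nu+\kappa}+\frac3{Nm(s)},\qquad
\mathcal R(z)=\Big[s+\Big(\frac1\kappa+\frac1{Nm(s+z)}\Big)^{-1}\Big]^{-1}.
$$

In the next three sections we prove Eq. (5) and, for $j=1,2$,

$$
(1-o(1))\,\mathcal R(\nu+\kappa)\le\hat S^{(j)}(s)\le(1+o(1))\,\mathcal R(\nu_N).\tag{S6}
$$

### *Upper bounds from clusters of at most three units*

Use the Hoeffding decomposition $f=\sum_Af_A$, in which $f_A$ depends only on the rates in $A$ and has zero $p$-average in each of them. Truncating such an expansion to bound a resolvent is an idea used for exclusion processes in Ref. [12]. Define

$$
a_{x,A}=f_A-\varphi_xf_A\quad(x\in A),\qquad g_{x,A}=f_A+\varphi_xf_{A\cup x}\quad(x\notin A).
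$$

Then $f-\varphi_xf=\sum_Aa_{x,A}$ and $\varphi_xf=\sum_Ag_{x,A}$ are orthogonal sums for $\langle\cdot,\cdot\rangle_x$. Also $P_xg_{x,A}=(1-q)^ig_{x,A}$, where $i$ is the number of neighbours of $x$ in $A$. Therefore

$$
\begin{aligned}
\mathcal F(f)={}&s\sum_A\|f_A\|^2+\sum_A\sum_{x\in A}\langle\Gamma_x|a_{x,A}|^2\rangle\\
&+r\sum_x\sum_{A\not\ni x}[1-(1-q)^i]\,\|g_{x,A}\|^2+\theta r\sum_{o\in\mathcal T}\sum_{A\not\ni o}(1-q)^i\|g_{o,A}\|^2 .
\end{aligned}\tag{S7}
$$

All terms are nonnegative. We bound $\mathcal F$ from below by using disjoint parts of this sum.

Write $f_v=f_{\{v\}}$ and $U_B(x)=\varphi_xf_{B\cup x}$. Then $U_\emptyset=U$, while $U_v(x):=U_{\{v\}}(x)$ is a function of $\Gamma_v$. Let $\|\cdot\|_<$ be the $L^2(p)$ norm restricted to $\Gamma_v<z_1$.

**(i) Transport.** Take $x\sim y$, and let $B$ be empty or a single site $v\neq x,y$. Omitting union signs, the definitions give the identity

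$$
U_B(x)-U_B(y)=\big[a_{y,Bxy}-a_{x,Bxy}\big]+\big[a_{y,By}-a_{x,Bx}+g_{y,Bx}-g_{x,By}\big].
$$

Take its $L^2$ norm with weight $\omega=\Gamma_x\Gamma_y/(\Gamma_x+\Gamma_y)$, restricted to $\Gamma_x,\Gamma_y\in I$ and, if $v$ is present, to $\Gamma_v<z_1$. The left side does not depend on $\Gamma_x$ or $\Gamma_y$, so it acquires the total weight $K(1-o(1))$.

For the first bracket use $\omega|a-a'|^2\le\Gamma_x|a|^2+\Gamma_y|a'|^2$. This gives parts of the second sum in Eq. (S7). No part is used twice, because in a triple the site $v$ is the only one with rate below $z_1$.

Each term of the second bracket depends on only one of $\Gamma_x,\Gamma_y$. Integrating out the other rate leaves a weight at most

$$
m(\Gamma)\le\min\{c(z_-)\Gamma,\;m(z_+)\}.
$$

By Eq. (S2), its square is $o(1)$ times the corresponding term of Eq. (S7). Each such term occurs a bounded number of times, so the total cost is $o(1)\mathcal F$.

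Now redefine $U_v(x)=-f_v$ for $x=v$ and for $x\sim v$. At a neighbour this changes $U_v(x)$ by $g_{x,\{v\}}$, which costs $o(1)\mathcal F$ because $K=o(qr)$. Up to a factor $1-o(1)$ and an error $o(1)\mathcal F$, we have extracted

$$
K\sum|\nabla U|^2+K\sum_v\sum\|\nabla U_v\|_<^2 .
$$

**(ii) Trapping.** We use the elementary inequality

$$
z|a|^2+\Gamma|a-a'|^2\ge\frac{z\Gamma}{z+\Gamma}\,|a'|^2.\tag{S8}
$$

Apply it with $z=s/2$, $a=f_{\{x,v\}}$ and $a'=\varphi_xf_{\{x,v\}}$ in the region $\Gamma_x,\Gamma_v<z_1$, which was not used in (i). The two orderings of a pair share its term $s\|f_A\|^2$. Since $m(s/2)\ge m(s)/2$, this yields

$$
\mu\sum_v\sum_x\|U_v(x)\|_<^2,\qquad \mu=m(s)/3 .
$$

The redefined values can be included at a cost $O(\mu)\sum_v\|f_v\|^2=o(1)\mathcal F$.

**(iii) Erasure.** Let $R\to\infty$ slowly enough that $R^dc_*\to0$. For $v$ at distance at least $R$ from $\mathcal T$, the terms found so far and the last sum in Eq. (S7) supply

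$$
\mathcal Q_v=K\sum\|\nabla U_v\|_<^2+\mu\sum_x\|U_v(x)\|_<^2+\theta r\sum_o\|f_v+U_v(o)\|_<^2 .
$$

Let $\rho$ be the charge distribution with total charge $\nu$ spread evenly over the neighbours of $v$, and charge $1/\tau$ at each tagged site. Then

$$
(\nu+\kappa)f_v=-\sum_x\rho(x)U_v(x)+\tau^{-1}\sum_o\big(f_v+U_v(o)\big).
$$

The Cauchy–Schwarz inequality gives

$$
(\nu+\kappa)^2\|f_v\|_<^2\le\Big[(\rho,\mathcal G_\mu\rho)+\frac j{\theta r\tau^2}\Big]\mathcal Q_v .
$$

For $x\sim v$, the average of $G(x-y)$ over $y\sim v$ equals $G_1$. By Eq. (S4), the bracket is therefore

$$
\frac{(\nu+\kappa)^2}{N\mu}+\frac{\nu^2G_1}K+\frac j{\tau^2}\Big(\frac{G_0}K+\frac1{\theta r}\Big)+o(K)=\frac{(\nu+\kappa)^2}{N\mu}+\nu+\kappa+o(K).
$$

Thus $\mathcal Q_v\ge(1-o(1))\,\nu_N\|f_v\|_<^2$.

**(iv) Conclusion.** Add the single-site terms of Eq. (S7), and apply Eq. (S8) with $z=s+\nu_N$, $a=f_v$ and $a'=U(v)$. With $\mu'=m(s+\nu_N)$ we obtain

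$$
(1+o(1))\mathcal F\ge s|\langle f\rangle|^2+\theta r\sum_o|\langle f\rangle+U(o)|^2+K\sum|\nabla U|^2+\mu'\sum_v|U(v)|^2.\tag{S9}
$$

The $O(R^d)$ sites excluded in (iii) have been restored in the last sum. This is allowed because $\mu'|U(v)|^2$ is at most $\mu'\mathcal G_{\mu'}(0)=O(c_*)$ times the last two terms.

For $j=0$, Fourier transformation of Eq. (S9) gives the upper bound in Eq. (5), since $\nu_N\simeq\nu$ when $n=\infty$.

For $j=1,2$, repeat the Cauchy–Schwarz step with charges $1/\tau$ at the tagged sites only. The last three terms of Eq. (S9) are then at least

$$
(1-o(1))\,\frac{|\langle f\rangle|^2}{1/\kappa+1/(N\mu')} .
$$

This proves the upper bound in Eq. (S6).

### *A trial function for the mobility correlation*

Give each site an independent exponential clock $T_x$ of rate $\Gamma_x$. Let $\mathsf E$ denote the average over clocks at fixed rates. The norms $\|\cdot\|_2$ and $\|\cdot\|_4$ refer to the joint average over rates and clocks.

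Call $x$ *early* if $T_x<1/z_1$, and *late* otherwise. A site is early with probability $c_1\le2c(z_1)=o(c_*)$. Go through the early sites in the order of their clocks, and accept a site unless a neighbour has already been accepted. This is random sequential adsorption [13]. Let $W$ be the accepted set.

For a function $\Psi$ of the clocks, let $\Psi^x$ be its value with $T_x$ set to zero, and put $\Delta_x\Psi=\Psi-\Psi^x$. In our applications $\Psi^x$ does not depend on the clocks of $x$ and its neighbours. For $f=\mathsf E\Psi$ and $f^x=\mathsf E\Psi^x$ we then have $P_xf^x=f^x$. Hence, for every $q$,

$$
r\langle f,(1-P_x)f\rangle_x\le r\|f-f^x\|_x^2=[\Delta_x\Psi]_x^2,\qquad
[\Xi]_x^2:=\langle\Gamma_x|\mathsf E\,\Xi|^2\rangle.\tag{S10}
$$

Let $\ell_x$ indicate that $x$ is late, and let $\iota_{xy}$ indicate that $T_y<T_x<1/z_1$. We have $\mathsf E\iota_{xy}\le\Gamma_y/(\Gamma_x+\Gamma_y)$ and $\mathsf E\ell_x\le z_1/(z_1+\Gamma_x)$. Therefore

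$$
[\ell_x]_x^2\le m(z_1),\qquad[\iota_{xy}]_x^2\le K/2,\qquad
\langle\Gamma_x\,\mathsf E\iota_{xy}\,\mathsf E\iota_{xy'}\rangle\le K_2\quad(y\ne y').\tag{S11}
$$

Setting $T_x=0$ changes $W$ only if $x$ is late or has an earlier neighbour. All changes occur at $x$ or at early sites connected to $x$ through early sites.

Fix a small $\delta>0$, which is sent to zero after $\lambda\to\infty$. Constants $C$ may depend on $\delta$. The function

$$
h=\frac{(\min\{G,G_1\}-\delta)_+}{G_1-\delta}
$$

has finite range $R_h$ and equals one at the origin and its neighbours. Since $\sum|\nabla\min\{G,G_1\}|^2=G_0-1/(2d)=G_1$, we have

$$
\nu_h:=K\sum|\nabla h|^2\le\nu(1+O(\delta)).
$$

For $z$ of order $K$, put $u_v=\ell_ve^{-z(T_v-1/z_1)}$ and $w=\Gamma/(\Gamma+z)$. Then $\mathsf Eu_v\le w(\Gamma_v)$ and $\mathsf E[\ell_v(1-u_v)]\le1-w(\Gamma_v)$. With $e_x=e^{ikx}$, define

$$
X=\sum_{y\in W}e_y+\sum_ve_vu_v\prod_{y\in W}\big(1-h(v-y)\big).
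$$

If $T_x=0$, an early neighbour of $x$ is rejected, and the term of a late neighbour vanishes. Thus $X^x$ has the required independence.

Let $Z_x$ count the self-avoiding paths of early sites, including single sites, that avoid $x$ and start within distance $2R_h+1$ of $x$. Let $Z_{xy}$ count those that also avoid $y$. Summing over path lengths gives $\|Z\|_2\le Cc_1^{1/2}$. We claim that

$$
\begin{aligned}
|\Delta_xX|\le{}&\ell_x(1-u_x)+\sum_{y\sim x}\iota_{xy}\Big(|e_y-e_x|+\sum_{v\ne x,y}u_v|h(v-x)-h(v-y)|\Big)\\
&+C\ell_x\Big(Z_x+\sum_{v\ne x}u_vh(v-x)\Big)+C\sum_{y\sim x}\iota_{xy}Z_{xy}.
\end{aligned}\tag{S12}
$$

There are four cases.

- If $x$ is early and has no earlier neighbour, then $\Delta_xX=0$.
- If $x$ is late and $Z_x=0$, then $x$ is simply added to $W$.
- If $\iota_{xy}=1$ and $Z_{xy}=0$, then $x$ replaces $y$ in $W$.
- Otherwise the relevant $Z$ is at least one. Every changed site, other than $x$ and possibly $y$, ends a path counted by $Z$. Each changed site alters a bounded number of terms of $X$, so $|\Delta_xX|\le CZ$.

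In the second and third cases, direct substitution in $X$ gives the displayed terms.

By independence and Eq. (S11), the second line of Eq. (S12) has squared seminorm at most $Cm(z_1)c_*+CKc_1=o(Kc_*)$. In the square of the first line, the cross terms are bounded as follows.

- Two different neighbours $y$ give $O(K_2)$.
- The term $\ell_x(1-u_x)$ and a neighbour give $O(c_1m(z))$, because $\iota_{xy}$ requires $y$ to be early.
- Two different sites $v$ give $O(Kc_*^2)$.
- A site $v$ and the term $|e_y-e_x|$ give $O(Kc_*\sqrt{\epsilon(k)})$.

All are $o(K\epsilon(k)+Kc_*)$. Adding the diagonal terms, we find

$$
\big[\,|\Delta_xX|\,\big]_x^2\le K\epsilon(k)+\langle\Gamma(1-w)^2\rangle+\nu_h\langle w^2\rangle+o\big(K\epsilon(k)+Kc_*\big).\tag{S13}
$$

Next let $X_x$ be $X$ with $T_x=\infty$. Then $|X-X_x|\le u_x+C(1-\ell_x)(1+Z_x)$. The Efron–Stein inequality [14] bounds the variance of a function of independent variables by the sum of its mean squared distances from functions that omit one variable. It gives

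$$
\mathrm{Var}(\mathsf EX)\le\sum_x\langle|\mathsf E(X-X_x)|^2\rangle\le N\big(\langle w^2\rangle+o(c_*)\big).\tag{S14}
$$

Take $f=\mathsf EX-\langle\mathsf EX\rangle$. Then $U(x)=\langle(\Gamma_x/r-1)\,\mathsf E(X-X_x)\rangle$, and the part with $-1$ is $O(c_*)$. In the other part $\Gamma_x$ has distribution $\varphi$, so $x$ is late with probability at most $m(z_1)/r\to0$. If $x$ is early, then

$$
|X-X_x-e_x|\le CZ_x+\sum_{v\neq x}u_vh(v-x).
$$

Hence $U(x)=e_x+o(1)$ uniformly, and $|\hat U(k)|^2\simeq N$.

Finally choose $z=s+\nu_h$ and use the identity

$$
\langle\Gamma(1-w)^2\rangle+z\langle w^2\rangle=m(z).\tag{S15}
$$

Eqs. (S10), (S13) and (S14) give $\mathcal F(f)\le(1+o(1))N[K\epsilon(k)+m(z)]$. Letting $\delta\to0$ completes the proof of Eq. (5).

### *A trial function for the relaxation function*

Put $b=1/(\theta r\tau)\in(0,1]$ and

$$
\tilde h(x)=(1-b)\sum_{o\in\mathcal T}\frac{(G(x-o)-\delta)_+}{G_0-\delta},\qquad
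Y=\prod_{y\in W}\big(1-\tilde h(y)\big).
$$

For large $\lambda$ the supports around the tagged sites are disjoint, so $0\le Y\le1$. Since $1-b=G_0/(K\tau)$,

$$
\kappa_h:=K\sum|\nabla\tilde h|^2+j\theta rb^2\le\kappa(1+O(\delta)).
$$

Take $X$ with $k=0$ and $z=s+\nu_h+\kappa_h$, and let $\bar X=X-\langle\mathsf EX\rangle$. We use

$$
f=\mathsf E\big[Y(1-\gamma\bar X)\big],\qquad0\le\gamma\le1 .
$$

If $n=\infty$ we set $\gamma=0$, and all terms involving $X$ disappear.

If $n<\infty$, then $X$ and $X^x$ are nonnegative and at most $1+\sum_v(1-\ell_v+u_v)$. The summands are independent, lie in $[0,1]$ and have total mean $O(1)$. Thus $X$ and $X^x$ have bounded fourth moments. The case distinction after Eq. (S12) also shows that $\|X^x-X-1\|_2\to0$. With $\Sigma=\gamma^2N\langle w^2\rangle$, Eq. (S14) gives

$$
\big\langle(\mathsf E[1-\gamma\bar X^x])^2\big\rangle\le(1-\gamma)^2+\Sigma+o(1).\tag{S16}
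$$

Since $Y=1$ with probability $1-o(1)$, we also have $\langle f\rangle=1+o(1)$ and $\langle f^2\rangle\le1+\Sigma+o(1)$.

For $\Psi=Y(1-\gamma\bar X)$ the product rule reads

$$
\Delta_x\Psi=(1-\gamma\bar X^x)\,\Delta_xY-\gamma Y\Delta_xX.\tag{S17}
$$

Furthermore,

$$
\Big|\Delta_xY-\sum_{y\sim x}\iota_{xy}\big(\tilde h(x)-\tilde h(y)\big)\Big|\le\ell_xZ'_x+\sum_{y\sim x}\iota_{xy}Z'_{xy},\tag{S18}
$$

where the variables $Z'$ are chosen as follows.

- If $x$ is within distance one of the support of $\tilde h$, take $Z'_x=1$. Take $Z'_{xy}$ to be $C$ times the number of early sites other than $x,y$ within distance three of the support. If there is no such site and $\iota_{xy}=1$, then $x$ replaces $y$ and the left side vanishes.
- For other $x$, a change of $Y$ requires an early path to the support. Let $Z'_x$ count the early self-avoiding paths that start within distance two of $x$, end in the support and avoid $x$. Let $Z'_{xy}$ count those that also avoid $y$.

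A path with $l$ sites has fourth-moment norm $c_1^{l/4}$. Summing over paths gives $\sum_x\|Z'_x\|_4=O(1)$ and $\sum_{x\sim y}\|Z'_{xy}\|_4=o(1)$.

The factor $\bar X^x$ is independent of the rates and clocks of $x$ and its neighbours. By Hölder's inequality and Eq. (S11), the error in Eq. (S18), multiplied by $1-\gamma\bar X^x$, has seminorms $[\cdot]_x$ whose sum over $x$ is $o(\sqrt K)$. For the main part the average factorizes. By Eqs. (S11) and (S16), its squared seminorms sum to at most

$$
K\sum|\nabla\tilde h|^2\,\big[(1-\gamma)^2+\Sigma\big]+o(K).
$$

The second term of Eq. (S17) is bounded by Eq. (S13), because $0\le Y\le1$. Each of its seminorms is $O(\sqrt{Kc_*})$, while those of the first term sum to $O(\sqrt K)$. The cross terms therefore total $o(K)$.

At a tagged site, Eq. (S10) is replaced by

$$
r\langle f,(1-P_o+\theta P_o)f\rangle_o\le r\|f-f^o\|_o^2+2\theta r\|f-f^o\|_o\|f^o\|+\theta r\|f^o\|^2 .
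$$

We have $Y^o=b$ unless another site in the support of $\tilde h$ is early, and always $0\le Y^o\le b$. Hence $\|f^o\|^2\le b^2[(1-\gamma)^2+\Sigma+o(1)]$. The middle term is $o(K)$, since $\theta rb=1/\tau$ and $\|f-f^o\|_o^2=O(K/r)$.

Collecting all contributions and using Eq. (S15), we obtain

$$
\mathcal F(f)\le s+\kappa_h(1-\gamma)^2+\gamma^2N\,m(s+\nu_h+\kappa_h)+o(K).
$$

Minimizing over $\gamma$ and letting $\delta\to0$ proves the lower bound in Eq. (S6).

### *Return to the time domain*

For $n=\infty$, both sides of Eq. (S6) are asymptotic to $1/(s+\kappa)$. By the spectral theorem, $S_N(t)$ and $C(k,t)$ are nonnegative and decreasing in $t$. The continuity theorem for Laplace transforms then gives Eq. (6) and the uniform convergence of $S_N$ to $e^{-t/\tau}$.

Suppose instead that $N/N_*\le n<\infty$. The probability that no unit makes a transition is a lower bound for $S_N$. For fixed $Kt$ and large $\lambda$,

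$$
S_N(t)\ge\langle e^{-\Gamma t}\rangle^N\ge\big(1-2c(1/t)\big)^N\ge e^{-3n(Kt)^{1/4}} .
$$

For large $Kt$ this exceeds $e^{-t/\tau}$ by a fixed amount. This completes Result 1.

For Result 2 we measure time in units of $1/K$. Since $\nu_N=\nu+\kappa+O(1/n)$, the two sides of Eq. (S6) agree to first order in $1/n$. After $\lambda\to\infty$,

$$
\hat S^{(j)}(s)=\frac1{s+\kappa}+\frac1n\,\frac{\kappa^2}{(s+\kappa)^2(s+\kappa+\nu)^{3/4}}+O(n^{-2}).\tag{S19}
$$

It remains to justify inverting this expansion term by term. Take any sequence $n\to\infty$, with $\lambda$ growing fast enough that Eq. (S19) holds with error $o(1/n)$ for every rational $s>0$. It suffices to treat such sequences, since a failure of the iterated limit would occur along one of them.

Write $S^{(j)}(t)=\int e^{-\zeta t}\varrho(d\zeta)$, where $\varrho$ is a probability measure on $[0,\infty)$. The function

$$
F(\zeta)=\frac{(\zeta-\kappa)^2}{(1+\zeta)(2+\zeta)}
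$$

is a linear combination of $1$, $1/(1+\zeta)$ and $1/(2+\zeta)$, and it vanishes at $\kappa$. Eq. (S19) at $s=1,2$ therefore gives $\int F\,d\varrho=O(1/n)$. Taylor expansion near $\kappa$, together with boundedness away from $\kappa$, shows that for all $\zeta\ge0$

$$
\Big|e^{-\zeta t}-e^{-\kappa t}-(1+\kappa)^2te^{-\kappa t}\Big(\frac1{1+\zeta}-\frac1{1+\kappa}\Big)\Big|\le C(1+t^2)F(\zeta).
$$

Integration against $\varrho$ gives $n|S^{(j)}(t)-e^{-\kappa t}|\le C(1+t^2)$. The same argument applied to $\zeta e^{-\zeta t}$ bounds the time derivative on compact subsets of $(0,\infty)$.

By the Arzelà–Ascoli theorem, $n(S^{(j)}-e^{-\kappa t})$ has locally uniform limit points. Dominated convergence and Eq. (S19) determine their Laplace transform, so the limit is unique. Inverting it gives

$$
S^{(j)}(t)=e^{-jt/\tau}\Big[1+\frac{j^2V(t)}{2N\tau^2}\Big]+o(1/n).\tag{S20}
$$

For $j=1$ this is the first part of Eq. (9). Setting $S_N=1/e$ gives Eq. (11).

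Finally,

$$
\frac{\chi_4}N=\frac1N\sum_x\langle\Phi_0\Phi_x\rangle-S_N^2 .
$$

At fixed $n$, the sites within a slowly growing distance of the origin form a vanishing fraction as $\lambda\to\infty$. Eq. (S20) with $j=2$ applies uniformly to the other sites, because it holds along every sequence of pairs with diverging distance. Therefore

$$
\frac{\chi_4(t)}N=e^{-2t/\tau}\,\frac{4V(t)-2V(t)}{2N\tau^2}+o(1/n),
$$

which is the second part of Eq. (9). This completes the proof of Result 2.
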